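# The sharp colorful Helly theorem for volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that every rainbow intersection from $2d$ finite families of convex sets in $\mathbb R^d$ has volume at least one. We prove that the intersection of one of the families contains an ellipsoid of volume at least $(Cd)^{-d/2}$, where $C$ is an absolute constant. The number of colors is optimal, and the bound is optimal up to the value of $C$. The best previous bound with $2d$ colors was $d^{-O(d^2)}$.

## 1. Introduction

Let $\mathbf B^d$ be the Euclidean unit ball and $\kappa_d$ its volume, so that $\kappa_d^{1/d}\asymp d^{-1/2}$. Let $\gamma_d$ be the largest number with the following property. If $\mathcal F_1,\dots,\mathcal F_{2d}$ are finite nonempty families of convex sets in $\mathbb R^d$ and

$$\operatorname{vol}(H_1\cap\dots\cap H_{2d})\ge1\qquad\text{for all }H_1\in\mathcal F_1,\dots,H_{2d}\in\mathcal F_{2d},\tag{H}$$

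then $\operatorname{vol}\bigcap\mathcal F_l\ge\gamma_d$ for some $l$. The facet halfspaces of a small cube show that no positive bound is possible with fewer than $2d$ colors.

### Previous results

In the uncolored case, where all the families coincide, Bárány, Katchalski and Pach [3] proved the bound $d^{-O(d^2)}$. Naszódi [10] improved it to $(Cd)^{-2d}$ and showed that the exponent cannot be better than $-d/2$. Brazitikos [5] obtained $(Cd)^{-3d/2}$; see also [1]. Recently Friedland [7, Corollary 4.7 and Proposition 4.8] obtained the optimal order $(Cd)^{-d/2}$ in the uncolored problem for subfamilies of size linear in $d$.

In the colorful case, Sarkar, Xue and Soberón [11] proved a volume theorem with $d(d+3)/2$ colors. Damásdi, Földvári and Naszódi [6] obtained the bound $d^{-O(d^2)}$ with $3d$ colors. Bárány, Miraftab and Theocharous [4] proved $\gamma_2>0$. Ivanov [8] reached $2d$ colors in every dimension, with

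$$\gamma_d\ge d^{-O(d^2)}.$$

To our knowledge this is the best bound so far. Better uncolored bounds do not improve it, because the loss $d^{O(d^2)}$ in [8] occurs in the colorful selection step.

### New results

We determine $\gamma_d^{1/d}$ up to an absolute factor.

**Theorem 1.** *There is an absolute constant $c>0$ such that, under (H), some intersection $\bigcap\mathcal F_l$ contains an ellipsoid of volume at least $c^d\kappa_d$. Moreover,*

$$c^d\kappa_d\le\gamma_d\le\kappa_d,\qquad\text{and hence}\qquad\gamma_d^{1/d}\asymp d^{-1/2}.$$

The lower bound is the new statement; the upper bound is the known example of the ball. Taking identical colors gives the optimal order in the uncolored theorem with exactly $2d$ sets.

We also improve Ivanov's colorful Steinitz theorem [8, Theorem 1.2]. Under the hypotheses below, that theorem gives an inscribed ellipsoid $A\mathbf B^d$ with $|\det A|\ge d^{-O(d^2)}$.

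**Theorem 2.** *Let $\mathcal X_1,\dots,\mathcal X_{2d}\subset\mathbb R^d$, and suppose that $A_l\mathbf B^d\subset\operatorname{conv}\mathcal X_l$ with $|\det A_l|\ge1$ for every $l$. Then there are points $r_l\in\mathcal X_l$ and a matrix $A$ such that*

$$A[-1,1]^d\subset\operatorname{conv}\{r_1,\dots,r_{2d}\},\qquad|\det A|\ge(c/d)^d.$$

*Up to the value of $c$, this is optimal for inscribed parallelepipeds and for the volume of the rainbow hull.*

Our constant $c$ is explicit but very small. We have not tried to optimize it.

### Method

As in [10], we work with John decompositions. As in [8], we look for a positive dependence among rainbow normals that has a small weighted sum of heights and contains a basis of large determinant. We construct it in three steps.

1. If at most $d-b$ vectors of a dependence are held fixed, the other colors can produce new long vectors at small cost (Lemma 4). This refines the replacement of an unused color in Bárány's proof of the colorful Carathéodory theorem [2].
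2. We complete the fixed vectors to a basis by artificial vectors, and exchange new vectors into this basis in batches (Lemma 5).
3. We remove the artificial vectors gradually. The obstacle is that a color may be very thin in the directions still missing. Lemma 6, which is modeled on the choice of a maximal destabilizing subspace in a Harder–Narasimhan filtration, limits the number of such colors. We scale those colors up temporarily, and the resulting losses form a convergent geometric series.

Apart from John's theorem, the lower bounds use only linear algebra and compactness.

## 2. John systems and states

Logarithms are natural, and $\preceq$ is the positive semidefinite order. For $A\succ0$ and $C\succeq0$ put

$$D(A;C)=\frac12\log\frac{\det(A+C)}{\det A}=\frac12\log\det\bigl(I+C^{1/2}A^{-1}C^{1/2}\bigr).$$

The two expressions show that, for $A\preceq A'$,

$$D(A;C)-\frac12\log\frac{\det A'}{\det A}\le D(A';C)\le D(A;C).\tag{1}$$

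If $C\succ0$ and $N$ has full column rank, then

$$D(A;C)\ge\frac12\log\frac{\det(N^\top CN)}{\det(N^\top AN)}.\tag{2}$$

Indeed, changing bases reduces this to $A=I$ and $N^\top N=I$. In that case eigenvalue interlacing gives $\det(I+C)\ge\det(I+N^\top CN)\ge\det(N^\top CN)$. We often use (2) with $N=I$.

We also use Fischer's inequality: the determinant of a positive definite block matrix is at most the product of the determinants of its diagonal blocks.

**Definition.** A *John system* assigns to each color $l\in[2d]=\{1,\dots,2d\}$ a finite set $Y_l$ of pairs $(y,h)\in\mathbb R^d\times\mathbb R$, a probability measure on $Y_l$ with expectation $\mathbb E_l$, and a matrix $C_l\succ0$, such that

$$\mathbb E_l\,y=0,\qquad\mathbb E_l\,h=1,\qquad\mathbb E_l\,yy^\top=\frac{C_l}d,\qquad y^\top C_l^{-1}y=1\ \text{ on }Y_l.\tag{3}$$

We also require that, for every rainbow choice $(y_l,h_l)\in Y_l$, the strict inequalities $\langle y_l,q\rangle<h_l$, $l\in[2d]$, have a common solution $q$.

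For an invertible matrix $T$, the substitution $y\mapsto Ty$, $C_l\mapsto TC_lT^\top$ gives another John system.

For every $A\succ0$ and $s>0$,

$$\mathbb E_l\,|A^{-1/2}y|\ge\frac{D(A;s^2C_l)}{sd}.\tag{4}$$

To see this, put $u=C_l^{-1/2}y$ and $M=(C_l^{1/2}A^{-1}C_l^{1/2})^{1/2}$. Then $|u|=1$, so $|A^{-1/2}y|=|Mu|\ge u^\top Mu$. The last expression has mean $\operatorname{tr}M/d$. Finally, $D(A;s^2C_l)=\frac12\log\det(I+s^2M^2)\le s\operatorname{tr}M$.

**Definition.** A *state* is a rainbow choice $(y_l,h_l)\in Y_l$ together with coefficients $a_l\ge0$ such that $\sum_la_ly_l=0$. Its *vectors* are $x_l=a_ly_l$, and its *cost* is $L=\sum_la_lh_l$. A *$j$-frame* of the state is a $d\times j$ matrix whose columns are the vectors of $j$ distinct colors.

There are finitely many rainbow choices, and each has a strict solution. Hence there are $\sigma,\Lambda>0$, depending on the system, such that

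$$\sigma\sum_la_l\le\sum_la_lh_l+\Lambda\Bigl|\sum_la_ly_l\Bigr|\tag{5}$$

for every rainbow choice and all $a_l\ge0$. In particular, the states of a given cost form a compact set, and there is $\omega>0$ such that

$$|x_l|\le\omega L\quad\text{in every state of cost }L.\tag{6}$$

The constants $\sigma,\Lambda,\omega$ do not enter the final bounds.

Theorems 1 and 2 will follow from the next statement. Put

$$\xi_0=10^{-21},\qquad K=e^{120}(16/\xi_0)^6.$$

**Theorem 3.** *Every John system has a state of cost $d$ with a $d$-frame $F$ such that*

$$|\det F|\ge K^{-d}\min_l\sqrt{\det C_l}.$$

## 3. Three lemmas

Fix a John system. For an integer $1\le b\le d$ put $R_b=(4d/b)^6$.

**Lemma 4 (growth).** *Let $A\succ0$ and $p_1,\dots,p_{2d}\ge1$ satisfy*

$$D(A;p_l^2R_b^{-2}C_l)\ge2b\qquad\text{for every }l.$$

*Put $\beta=b^2/(8d)$. Suppose we are given a state of cost $L$ and a set $J$ of at most $d-b$ colors. Then there is a state of cost at most $L+\beta$, with the same vectors in the colors of $J$, and a set $U\subset[2d]\setminus J$ with $1\le|U|\le b$, such that the matrix $X=[p_lx_l]_{l\in U}$ formed from the new state satisfies*

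$$\sqrt{\det(X^\top A^{-1}X)}\ge e^\beta\binom{2d}{|U|}.$$

*Proof.* Call the colors outside $J$ *free*. There are at least $d+b$ of them. The data $(y_l,h_l,a_l)$ for $l\in J$ stay fixed throughout. Put

$$\theta=\frac bd,\qquad\rho=\Bigl(\frac5\theta\Bigr)^3,\qquad\eta=\frac\beta{2d\rho}=\frac{\theta^5}{2000}.$$

*Schemes.* A *scheme* consists of a linear order $\prec$ on the free colors and a choice $(y_l,h_l)\in Y_l$ for each free color. Given a scheme, define recursively along the order

$$Q_l=A+\sum_{j\prec l}z_jz_j^\top,\qquad w_l=\theta^{-1/2}p_l\,|Q_l^{-1/2}y_l|>0,\qquad z_l=\frac{p_ly_l}{w_l}.$$

Thus $z_l^\top Q_l^{-1}z_l=\theta$. Adding $z_lz_l^\top$ to $Q_l$ multiplies the determinant by exactly $1+\theta$. Adding it to a smaller positive definite matrix multiplies the determinant by at least $1+\theta$. Therefore

$$\det Q_l\le(1+\theta)^{2d}\det A\le e^{2b}\det A,\tag{7}$$

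and every set $U_0$ of free colors satisfies

$$\det\Bigl(A+\sum_{l\in U_0}z_lz_l^\top\Bigr)\ge(1+\theta)^{|U_0|}\det A.\tag{8}$$

Moving one color to the end of the order does not decrease $w_j$ for any other color $j$. This follows by induction along the order: if $Q_j$ does not increase, then $w_j$ does not decrease, and so $z_jz_j^\top$ does not increase.

*A minimization problem.* For a positive integer $n$, minimize

$$\Phi_n=\sum_{l=1}^{2d}a_lh_l+n|r|^2-\eta\sum_{l\text{ free}}\min(a_lw_l,\rho),\qquad r=\sum_{l=1}^{2d}a_ly_l,$$

over all schemes and all nonnegative free coefficients. The subtracted term lies in $[0,\beta]$. By (5),

$$\Phi_n\ge\sigma\sum_la_l+n|r|^2-\Lambda|r|-\beta.$$

The given state has $\Phi_n\le L$. It follows that minimizers exist and are bounded uniformly in $n$. They satisfy $\sum_la_lh_l\le L+\beta$, and their residuals $r$ tend to zero as $n\to\infty$.

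*No free coefficient of a minimizer vanishes.* Suppose that $a_l=0$ for a free color $l$. Move $l$ to the end of the order. This does not increase $\Phi_n$, so we still have a minimizer. Now replace $(y_l,h_l)$ by an arbitrary $(y,h)\in Y_l$. This changes neither $\Phi_n$, nor $r$, nor $Q_l$. The right derivative in $a_l$ must be nonnegative, so

$$h+2n\langle r,y\rangle\ge\eta\theta^{-1/2}p_l\,|Q_l^{-1/2}y|\qquad\text{for all }(y,h)\in Y_l.$$

By (1), (7) and the hypothesis, $D(Q_l;p_l^2R_b^{-2}C_l)\ge b$. Take expectations, using (3) on the left and (4) with $s=p_l/R_b$ on the right. We get

$$1\ge\eta\theta^{-1/2}R_b\,\frac bd=\frac{4096}{2000}\,\theta^{-1/2}>1,$$

a contradiction.

*Many coefficients are large.* Choose a minimizer with the fewest free colors satisfying $0<a_lw_l<\rho$. The normals $y_l$ of these colors are linearly independent. Otherwise we could move their coefficients along a linear dependence. This preserves $r$, and $\Phi_n$ is affine along the move while these coefficients stay in the intervals $[0,\rho/w_l]$. By minimality $\Phi_n$ is constant there, and at an endpoint we obtain a minimizer with fewer such colors.

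Hence there are at most $d$ such colors. Since no free coefficient vanishes, some set $U_0$ of $b$ free colors has $a_lw_l\ge\rho$ for all $l\in U_0$.

Let $n\to\infty$ along a subsequence on which the scheme and $U_0$ are constant and the coefficients converge. The limit is a state of cost at most $L+\beta$ in which $p_lx_l=(a_lw_l)z_l$ and $a_lw_l\ge\rho$ for $l\in U_0$.

*Choice of $U$.* Write $X_U=[p_lx_l]_{l\in U}$. By (8) and the expansion in principal minors,

$$\sum_{U\subset U_0}\rho^{-2|U|}\det(X_U^\top A^{-1}X_U)=\frac{\det(A+\rho^{-2}X_{U_0}X_{U_0}^\top)}{\det A}\ge(1+\theta)^b\ge e^{4\beta},$$

where the empty determinant equals one. On the other hand, $\rho^{-2}=(\theta^2/25)^3$, so

$$\sum_{U\subset U_0}\rho^{-2|U|}\binom{2d}{|U|}^2\le\sum_{u\ge0}\left[\binom{2d}u\Bigl(\frac{\theta^2}{25}\Bigr)^u\right]^3\le\Bigl(1+\frac{\theta^2}{25}\Bigr)^{6d}\le e^{2\beta}.$$

Thus some $U\subset U_0$ satisfies $\det(X_U^\top A^{-1}X_U)\ge e^{2\beta}\binom{2d}{|U|}^2$. This set is nonempty because $\beta>0$. ∎

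In the next lemma the columns of $V$ are the artificial vectors. They need not belong to any color.

**Lemma 5 (exchange).** *Let $1\le k\le d$ and $1\le b\le(k+1)/2$ be integers, and let $\Gamma\ge2b$ and $p_l\ge1$. Let $F$ be a $(d-k)$-frame of a state of cost $L$, and let $V$ be a $d\times k$ matrix with $[F,V]$ invertible. Put $A_0=FF^\top+VV^\top$, and suppose that*

$$D(A_0;p_l^2R_b^{-2}C_l)\ge2\Gamma\qquad\text{for every }l.\tag{9}$$

*Then there are an integer $0\le k'\le k$, a $(d-k')$-frame $F'$ of a state of cost $L'$, a matrix $V'$ consisting of $k'$ columns of $V$, and a number $\Delta\ge0$, such that:*

*(a) $\Delta\ge\Gamma$ or $k'\le k-b$;*

*(b) $L'\le L+\Delta$;*

*(c) $\log|\det[F',V']|\ge\log|\det[F,V]|+\Delta/2-\sum_l\log p_l$;*

*(d) $D(I;F'F'^\top)\le\frac12\log\det M+\Delta$ whenever $M\succeq A_0$ and $M\succeq I+FF^\top$.*

*Proof.* We maintain a state of cost $L'$ with a $(d-k')$-frame $F'$, a submatrix $V'$ of $V$ with $k'$ columns, and a matrix $Z\succeq0$. We also maintain $B=[\widetilde F,V']$, where $\widetilde F$ is obtained from $F'$ by multiplying some of its columns $x_l$ by $p_l$. With $\Delta=D(A_0;Z)$, the invariants are

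$$\widetilde F\widetilde F^\top\preceq FF^\top+Z,\qquad L'\le L+\Delta,\qquad\log|\det B|\ge\log|\det[F,V]|+\frac\Delta2.\tag{10}$$

Initially $Z=0$ and $B=[F,V]$.

Suppose that (a) fails. Then $k'\ge k-b+1\ge b$. Put $A=A_0+Z$, so that $BB^\top\preceq A$. By (1),

$$D(A;p_l^2R_b^{-2}C_l)\ge2\Gamma-\Delta>2b.$$

Apply Lemma 4 with $J$ equal to the set of colors of $F'$. We obtain a new state and a matrix $X$ with $u$ columns, where $1\le u\le b$. Put

$$\delta=D(A;XX^\top)=\frac12\log\det(I+X^\top A^{-1}X)\ge\beta+\log\binom{2d}u.$$

The cost has increased by at most $\beta\le\delta$. By the Cauchy–Binet formula, some $d$ columns of $[B,X]$ form a matrix $B^*$ with

$$\log|\det B^*|\ge\log|\det B|+D(BB^\top;XX^\top)-\frac12\log\binom{d+u}u\ge\log|\det B|+\frac\delta2.$$

The last step uses (1) and $\binom{d+u}u\le\binom{2d}u\le e^\delta$.

Replace $B$ by $B^*$ and $Z$ by $Z+XX^\top$. The columns of $B^*$ that do not come from $V$ have distinct colors and come from the new state, so they define the new $\widetilde F$ and $F'$. The number $\Delta$ increases by exactly $\delta$, and (10) is preserved. Since $\delta\ge\log2$, after finitely many steps (a) holds.

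Statements (b) and (c) follow from (10), because each color occurs at most once in $F'$. For (d), note that $I+F'F'^\top\preceq I+\widetilde F\widetilde F^\top\preceq M+Z$, and that $D(M;Z)\le D(A_0;Z)=\Delta$ by (1). ∎

The third lemma tells us where to place the artificial vectors. Write $x_+=\max(x,0)$.

**Lemma 6 (few colors are thin).** *Suppose that $\det C_l\ge1$ for all $l\in[2d]$, and put $g_l=D(I;C_l)>0$. There is a subspace $W$ with $\dim W\le d/2$ and the following property. If $S$ has $k$ orthonormal columns lying in $W^\perp$, and $N$ is a $d\times k$ matrix with $N^\top S=I$, then*

$$\sum_{l=1}^{2d}\frac1{g_l}\Bigl(-\frac12\log\det(N^\top C_lN)\Bigr)_+\le4k.$$

*Proof.* For a subspace $E$ with orthonormal basis matrix $O$, put $\tau_l(E)=-\frac12\log\det(O^\top C_lO)$, with $\tau_l(\{0\})=0$. Fischer's inequality and $\det C_l\ge1$ give $\tau_l(E)\le-\tau_l(E^\perp)$. By (2), the right side is at most $g_l$. Thus $\tau_l(E)\le g_l$.

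By compactness, choose subspaces $W$ and $E_1,\dots,E_{2d}\subset W$ that maximize

$$\sum_l\frac{\tau_l(E_l)}{g_l}-4\dim W.$$

The maximum is nonnegative and the sum is at most $2d$. Hence $\dim W\le d/2$.

Let $S$ and $N$ be as in the statement. Let $\mathcal N$ be the column space of $N$, and let $O$ be an orthonormal basis matrix of $E_l$. The columns of $[O,S]$ are orthonormal, and

$$[O,S]^\top[O,N]=\begin{pmatrix}I&*\\0&I\end{pmatrix}.$$

Thus the Gram determinant of $[O,N]$ is at least one. Fischer's inequality applied to $[O,N]^\top C_l[O,N]$ now gives

$$\tau_l(E_l+\mathcal N)\ge\tau_l(E_l)-\frac12\log\det(N^\top C_lN).$$

Replace $W$ by $W+\mathcal N$, and replace $E_l$ by $E_l+\mathcal N$ for those $l$ with $\det(N^\top C_lN)<1$. The dimension of $W$ increases by at most $k$, so maximality gives the claim. ∎

## 4. Proof of Theorem 3

### 4.1. Normalization

We first show that some state has an invertible $d$-frame. Start with the zero state. Suppose that a state of cost $L$ has $j<d$ independent vectors, spanning a subspace $E$. Put

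$$A=\omega^2(L+1)^2P_E+\varepsilon P_{E^\perp},$$

where $P$ denotes orthogonal projection. For small $\varepsilon>0$, inequality (2) shows that Lemma 4 applies with $b=1$ and all $p_l=1$. It preserves the $j$ vectors and gives a vector $x$ of another color with $|A^{-1/2}x|>1$. By (6), $|x|\le\omega(L+1)$, so $x\notin E$. Repeating this gives an invertible $d$-frame.

Choose a $d$-frame of largest absolute determinant among all states of cost $d$. The assertion of Theorem 3 is invariant under invertible linear maps, so we may assume that this frame is $I$. Rescaling states gives

$$|\det F|\le(L/d)^d\quad\text{for every $d$-frame $F$ of a state of cost }L.\tag{11}$$

Suppose, for a contradiction, that

$$\det C_l>K^{2d}\qquad\text{for every }l.\tag{12}$$

### 4.2. The case $d\le1/\xi_0$

Among states of cost $d$, choose a $(d-1)$-frame $F$ of largest volume $\sqrt{\det(F^\top F)}$. This volume is positive; for $d=1$ it is one by convention. Choose $v$ orthogonal to the columns of $F$ with $|\det[F,v]|=1$, and put $A=FF^\top+vv^\top$. By (2) and (12),

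$$D(A;R_1^{-2}C_l)\ge d\log(K/R_1)\ge2.$$

Lemma 4 gives a state of cost $L\le d+1/8$ that contains $F$ and a vector $x$ of another color with $|[F,v]^{-1}x|\ge2d$. Some coordinate of $x$ in the basis $[F,v]$ therefore has absolute value at least $2$.

If it is the coordinate of $v$, then $|\det[F,x]|\ge2>e^{1/8}\ge(L/d)^d$, contrary to (11).

Otherwise, replace the corresponding column of $F$ by $x$. Projecting onto the span of $F$ shows that the volume at least doubles. Rescaling the state to cost $d$ loses a factor of at most $e^{1/8}$. This contradicts the choice of $F$.

From now on, assume $d>1/\xi_0$.

### 4.3. Admissible pairs

Fix $W$ as in Lemma 6. For integers $0\le k\le\xi_0d$ put

$$\alpha(k)=\frac18+500\Bigl(\frac kd\Bigr)^{1/3}\in\Bigl[\frac18,\frac15\Bigr].$$

Call a pair $(k,t)$, with $0\le k\le\xi_0d$ and $t\ge40d$, *admissible* if there are a $(d-k)$-frame $F$ of a state of cost $L$, and a matrix $S$ with $k$ orthonormal columns in $W^\perp$, such that

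$$L\le t,\qquad D(I;FF^\top)\le t,\qquad\log|\det[F,S]|\ge\alpha(k)\,t.\tag{13}$$

No pair $(0,t)$ is admissible. Indeed, (11) would give $t/(8d)\le\log(t/d)$, which is false for $t/d\ge40$.

Moreover, $t$ is bounded over all admissible pairs, since (6) and Hadamard's inequality give $t/8\le(d-k)\log(\omega t)$.

We will prove two claims.

**Claim A.** *An admissible pair exists.*

**Claim B.** *If $(k,t)$ is admissible and $k\ge1$, then there is an admissible pair $(k',t')$ with $k'\le k$ such that $k'<k$ or $t'\ge t+2$.*

Start from Claim A and iterate Claim B. Since $t$ is bounded, we eventually reach $k=0$. This is the desired contradiction.

### 4.4. Proof of Claim A

Put $k=\lfloor\xi_0d\rfloor\ge1$ and $b=\lceil k/2\rceil$. Then $b\ge\xi_0d/4$, so $R_b\le(16/\xi_0)^6$.

Since $k\le d/2\le\dim W^\perp$, we can choose $S$ with $k$ orthonormal columns in $W^\perp$. The squares of its $k\times k$ minors sum to one. Hence some $d-k$ columns of the frame $I$ form a frame $F$, of a state of cost $d$, with

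$$2^{-d/2}\le|\det[F,S]|\le1.$$

Put $\Gamma=40d$, $V=e^{\Gamma/k}S$, and $p_l=1$ for all $l$. By (2) and (12),

$$D(FF^\top+VV^\top;R_b^{-2}C_l)\ge d\log(K/R_b)-\Gamma\ge120d-\Gamma=2\Gamma.$$

Apply Lemma 5. Write $V'=e^{\Gamma/k}S'$, and put $t=d+\Gamma+\Delta$. We check (13) for $F'$ and $S'$.

By (b), $L'\le t$. The matrix $M=2I+VV^\top$ has $\det M\le3^de^{2\Gamma}$, so (d) gives $D(I;F'F'^\top)\le t$. By (c), and then by either alternative in (a),

$$\log|\det[F',S']|\ge-\frac d2+\frac\Delta2+\frac{k-k'}k\,\Gamma\ge-\frac d2+\frac{\Delta+\Gamma}4=\frac{t-3d}4\ge\frac t5.$$

Thus $(k',t)$ is admissible. ∎

### 4.5. Proof of Claim B

Let $F$ and $S$ satisfy (13). Put

$$\xi=\frac kd,\qquad b=\Bigl\lceil\frac k{32}\Bigr\rceil,\qquad\lambda=6\log\frac{128}\xi,\qquad\Gamma=\xi^{1/3}t,\qquad G=(\lambda+3)t.$$

Then $\log R_b\le\lambda$. Our choice of $\xi_0$ ensures that

$$32\,\xi^{1/3}(\lambda+3)^2\le1.\tag{14}$$

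Indeed, the left side is increasing in $\xi$ on $(0,\xi_0]$, and at $\xi_0$ it is less than $32\cdot10^{-7}\cdot323^2<1$. Since $t\ge d$ and $\Gamma\le t$, we obtain

$$\Gamma\ge k\xi^{-2/3}\ge k\lambda\ge2b,\qquad G-d\lambda-t\ge2\Gamma.\tag{15}$$

Put

$$V=e^{-4\Gamma/k}S,\qquad A_0=FF^\top+VV^\top,\qquad M=I+FF^\top.$$

Then $A_0\preceq M$ and $\frac12\log\det M\le t$.

Since $[F,S]$ is invertible, there is a $d\times k$ matrix $N$ with $N^\top F=0$ and $N^\top S=I$. Put $\nu_l=-\frac12\log\det(N^\top C_lN)$. We now choose the multipliers $p_l$ and verify (9) for three kinds of colors.

*Colors with $\nu_l\le\Gamma$.* Set $p_l=1$. Since $N^\top A_0N=e^{-8\Gamma/k}I$, inequalities (2) and (15) give

$$D(A_0;R_b^{-2}C_l)\ge-\nu_l-k\lambda+4\Gamma\ge2\Gamma.$$

*Colors with $\nu_l>\Gamma$ and $g_l\ge G$.* Again set $p_l=1$. We have $I+R_b^{-2}C_l\succeq R_b^{-2}(I+C_l)$. Hence (1) and (15) give

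$$D(A_0;R_b^{-2}C_l)\ge D(M;R_b^{-2}C_l)\ge D(I;R_b^{-2}C_l)-t\ge g_l-d\lambda-t\ge2\Gamma.$$

*Colors with $\nu_l>\Gamma$ and $g_l<G$.* Set $p_l=e^{G/d}$. Since $\det C_l\ge1$ and $\frac12\log\det A_0\le t$, inequalities (2) and (15) give

$$D(A_0;p_l^2R_b^{-2}C_l)\ge G-d\lambda-t\ge2\Gamma.$$

By Lemma 6, there are at most $4kG/\Gamma$ colors of the third kind. Therefore, by (14),

$$\sum_l\log p_l\le\frac{4kG^2}{d\,\Gamma}=4\xi^{1/3}(\lambda+3)^2\,\Gamma\le\frac\Gamma8.$$

Apply Lemma 5. Write $V'=e^{-4\Gamma/k}S'$, and put $t'=t+\Delta$. The columns of $S'$ are orthonormal and lie in $W^\perp$. By (b) and (d), $L'\le t'$ and $D(I;F'F'^\top)\le t'$. By (c),

$$\log|\det[F',S']|\ge\alpha(k)t+\frac\Delta2-\frac\Gamma8-4\Gamma\,\frac{k-k'}k.\tag{16}$$

It remains to show that the right side is at least $\alpha(k')t'$.

*Case 1: $k'\le k-b$.* Then $k'\le31k/32$. Since $(31/32)^{1/3}\le1-1/96$, we have $\alpha(k)-\alpha(k')\ge5\xi^{1/3}$. The right side of (16) is therefore at least

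$$\alpha(k)t-5\Gamma+\frac\Delta2\ge\alpha(k')t+\frac\Delta2\ge\alpha(k')t'.$$

So $(k',t')$ is admissible, and $k'<k$.

*Case 2: $k'>k-b$.* Then $k-k'\le b-1<k/32$, and $\Delta\ge\Gamma$ by (a). The right side of (16) is at least

$$\alpha(k)t+\frac\Delta2-\frac\Gamma4\ge\alpha(k)t+\frac\Delta4\ge\alpha(k')t'.$$

So $(k',t')$ is admissible, and $t'\ge t+\Gamma\ge t+2$.

This proves Claim B and completes the proof of Theorem 3. ∎

## 5. Proofs of Theorems 1 and 2

We use John's theorem [9] in the following form. If $z+C^{-1/2}\mathbf B^d$ is the ellipsoid of largest volume in a convex body, then there is a finitely supported random unit vector $u$, with $\mathbb Eu=0$ and $\mathbb Euu^\top=I/d$, such that $z+C^{-1/2}u$ always lies on the boundary of the body.

**Lemma 7.** *Let $\mathcal G$ be a finite family of closed convex sets whose intersection is a convex body with largest inscribed ellipsoid $z+C^{-1/2}\mathbf B^d$. Then there is a finite probability space of pairs $(y,h)$ satisfying (3) with the matrix $C$, such that each $\{q:\langle y,q\rangle\le h\}$ is a supporting halfspace of a member of $\mathcal G$.*

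*Proof.* Put $y=C^{1/2}u$ and $h=1+\langle y,z\rangle$. Then (3) holds. The contact point $z+C^{-1/2}u$ lies on the boundary of some member of $\mathcal G$. A supporting halfspace of that member at this point also supports the ellipsoid. It therefore equals the tangent halfspace $\{q:\langle y,q\rangle\le h\}$. ∎

Put $c=1/(3eK)$.

### Proof of Theorem 1

Put $\varepsilon=c^d\kappa_d$. Suppose that (H) holds but no monochromatic intersection contains an ellipsoid of volume at least $\varepsilon$.

Replace all sets by their closures, and intersect them with a closed ball so large that every rainbow intersection still has volume at least $1/2$. A convex set and its closure have the same interior. Hence every ellipsoid in a new monochromatic intersection has volume at most $\varepsilon$.

If a monochromatic intersection has volume zero, replace each member $H$ of that family by $H+s\mathbf B^d$. The volume of the intersection is continuous in $s\ge0$ and tends to infinity, so we can choose $s$ for which it lies in $(0,\varepsilon]$. Rainbow intersections only grow.

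Now apply Lemma 7 to each color. Every rainbow intersection of the resulting halfspaces has volume at least $1/2$. We therefore obtain a John system, and it satisfies $\sqrt{\det C_l}\ge\kappa_d/\varepsilon=(3eK)^d$ for all $l$. By Theorem 3, some state of cost $d$ has a $d$-frame $F$ with $|\det F|\ge(3e)^d$.

Let $P$ be the intersection of the $2d$ halfspaces of this state. For $q\in P$, the numbers $s_l(q)=a_lh_l-\langle x_l,q\rangle$ are nonnegative and sum to $d$. Keeping only the colors of $F$ gives an affine map, with Jacobian $|\det F|$, from $P$ into the simplex $\{s\in\mathbb R^d:s_i\ge0,\ \sum_is_i\le d\}$. Thus

$$\frac12\le\operatorname{vol}P\le\frac{d^d}{d!\,|\det F|}\le3^{-d},$$

a contradiction. This proves the first assertion and the lower bound on $\gamma_d$.

For the upper bound, let every color be the same finite family of halfspaces tangent to $\mathbf B^d$, with intersection of volume arbitrarily close to $\kappa_d$. Every rainbow intersection contains a set

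$$\{q:|\langle u_l,q\rangle|\le1\text{ for all }l\in[2d]\}$$

with unit vectors $u_l$. By Šidák's inequality [12], the standard Gaussian measure of an intersection of symmetric slabs is at least the product of their measures. Here that product is at least $(2/3)^{2d}$. The Gaussian density is at most $(2\pi)^{-d/2}$, so the set has volume at least $(2\pi)^{d/2}(2/3)^{2d}\ge1$. Hence (H) holds, and $\gamma_d\le\kappa_d$. ∎

### Proof of Theorem 2

Choose finite sets $\mathcal X_l'\subset\mathcal X_l\setminus\{0\}$ whose convex hulls contain $\frac12A_l\mathbf B^d$. The halfspaces $\{q:\langle r,q\rangle\le1\}$, $r\in\mathcal X_l'$, intersect in a convex body contained in $2A_l^{-\top}\mathbf B^d$, and each of them contains the origin in its interior. Lemma 7 therefore gives a John system with $\sqrt{\det C_l}\ge2^{-d}$. Every pair of color $l$ in this system has the form $h\cdot(r,1)$ with $h>0$ and $r\in\mathcal X_l'$.

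By Theorem 3, there is a state of cost $d$ with a $d$-frame $F$ such that $|\det F|\ge(2K)^{-d}$. Its vectors are $x_l=m_lr_l$, where $r_l\in\mathcal X_l$, $m_l=a_lh_l\ge0$ and $\sum_lm_l=d$. Since $\sum_lx_l=0$, the rainbow hull contains the origin, and

$$\operatorname{conv}\{r_1,\dots,r_{2d}\}\supset\frac1d\sum_l[0,x_l]=\frac1{2d}\sum_l[-x_l,x_l]\supset\frac1{2d}F[-1,1]^d.$$

Thus $A=F/(2d)$ satisfies $|\det A|\ge(4Kd)^{-d}\ge(c/d)^d$.

For optimality, let every $\mathcal X_l$ be the unit sphere. A rainbow hull is covered by the $\binom{2d}d$ simplices spanned by the origin and $d$ of the chosen points. Its volume is therefore at most $\binom{2d}d/d!\le(4e/d)^d$. ∎
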